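\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[A short proof of Demailly's conjecture]{A short proof of Demailly's conjecture on the Waldschmidt constant of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\`a and Sivakumar that Demailly's
inequality, and hence Chudnovsky's, holds for every finite set of points in
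projective space over an algebraically closed field of characteristic $0$.
Unlike the earlier proofs, it does not pass through positive characteristic.
It consists of one application of H\"ormander's $L^2$ estimate, followed by
the rescaling of one variable.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short and direct proof of the lower
bounds that Chudnovsky and Demailly predicted for the degree of a hypersurface
with prescribed multiplicity at finitely many points.

Let $n\geq1$, let $X\subset\PP^n_k$ be a nonempty finite set of points, and let
$I\subset S=k[z_0,\dots,z_n]$ be its ideal. The forms with multiplicity at
least $m$ along $X$ generate the symbolic power
$I^{(m)}=\bigcap_{P\in X}I(P)^m$. We write $\alpha(I^{(m)})$ for the smallest
degree of a nonzero form in this ideal. These numbers are subadditive in $m$,
so they have a growth rate
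\[
\widehat\alpha(I)=\lim_{r\to\infty}\frac{\alpha(I^{(r)})}{r}
=\inf_{r\geq1}\frac{\alpha(I^{(r)})}{r},
\]
called the Waldschmidt constant. The predictions were as follows.

\begin{conjecture}
Let $k=\CC$.
\begin{enumerate}
\item (Chudnovsky \cite{Chu81}) $n\,\widehat\alpha(I)\geq\alpha(I)+n-1$.
\item (Demailly \cite{Dem82})
$(m+n-1)\,\widehat\alpha(I)\geq\alpha(I^{(m)})+n-1$ for every $m\geq1$.
\end{enumerate}
\end{conjecture}

Both were settled in 2026 by the following theorem, which we reprove.

\begin{theorem}[{H\`a--Sivakumar \cite[Theorem 1.2]{HS26}}]\label{main}
Let $I$ be the ideal of a nonempty finite set $X\subset\PP^n_k$, with $k$
algebraically closed of characteristic $0$. For every $m\geq1$,
\[
\widehat\alpha(I)\geq\frac{\alpha(I^{(m)})+n-1}{m+n-1}.
\]
\end{theorem}

The inequality without the summand $n-1$ in the numerator goes back to
Waldschmidt and Skoda \cite{Wal77,Sko77}, who followed Bombieri \cite{Bom70} in
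using H\"ormander's $L^2$ estimate. Esnault and Viehweg \cite{EV83} obtained the
summand $1$ for $n\geq2$, which settles the case of the plane. Later work in
higher dimension dealt mostly with general or very general points; see
\cite{FMX18,BN24} for Chudnovsky's bound and \cite{MSS18,BGHN22} for Demailly's.

All the proofs of Theorem~\ref{main} that we know use positive characteristic.
H\`a and Sivakumar move to affine space, specialize the points to
characteristic $p$, and isolate a term of the Frobenius decomposition with a
Hasse derivative. Pokora and Szemberg \cite{PS26} extended this argument to
fields of any positive characteristic. The shortest earlier proof we know is
that of Dinh \cite{Din26}; see also Dinh and H\`a \cite{DH26}. It turns the
problem into a spanning statement by Emsalem--Iarrobino duality \cite{EI95},
reduces this modulo $p$, applies Frobenius, lifts the result to characteristic
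$0$, and dualizes again. Both routes end with a limit over the powers of $p$.

Our proof has none of these steps. Given a complex form $F$ of degree $d$ and a
real number $c>0$, take a nonzero form $H$ of \emph{least degree} such that
$|H|^2/|F|^{2c}$ is integrable near the origin of $\CC^{n+1}$. Then $H$ is a
polynomial substitute for $F^c$, in the sense that
\begin{equation}\label{two}
\deg H>cd-n-1\qquad\text{and}\qquad \deg_{z_0}H\leq c\deg_{z_0}F.
\end{equation}
The first inequality is read off in polar coordinates. For the second,
minimality and H\"ormander's estimate give $\|z_0H\|\leq\|H\|$ in a Gaussian
norm, and we then rescale $z_0$. The definition of $H$ does not involve
coordinates, so the same $H$ satisfies the second inequality in every
coordinate system. As $\deg_{z_0}$ is the degree minus the multiplicity at
$[1:0:\dots:0]$, this controls $H$ at all points at once, and
Theorem~\ref{main} follows.

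The one substantial result that we quote is H\"ormander's estimate of 1965, the
tool already behind the bound of Waldschmidt and Skoda. For readers who prefer
to avoid analysis altogether, an appendix replaces Section~\ref{sec:L2} by an
elementary argument of half a page. That argument rests on the Frobenius idea of
\cite{HS26}, but needs neither Hasse derivatives nor duality. We make no claim
on the additional finite-level Frobenius inequalities of
\cite{HS26,PS26,Din26,DH26}.

Several ingredients have precedents. The weight $|F|^{-2c}$ comes from
\cite{Bom70,Sko77,Wal77}, and the forms that are square integrable against it
generate the multiplier ideal of $F^c$. Bounds on the \emph{total} degree of
generators of multiplier and test ideals are standard
\cite[Section 9.4]{Laz04}, \cite[Proposition 3.2]{BMS08}; Bisui, H\`a and Mahato
\cite{BHM26} recently used such a bound to prove a containment version of the
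Esnault--Viehweg inequality. Controlling the variation of a weighted norm by
H\"ormander's estimate is the method of Berndtsson \cite{Ber09}. Degree minus
multiplicity is also the quantity that gets rescaled in \cite{Din26}, and
discarding surplus degree by differentiation appears in
\cite[Lemma 3.7]{HS26}. What we believe to be new is the second inequality in
\eqref{two} for a form of least degree, and its use here.

Section~\ref{sec:red} restates multiplicities as directional degrees and
reduces to $k=\CC$. Section~\ref{sec:L2} proves \eqref{two}, and
Section~\ref{sec:end} deduces Theorem~\ref{main}.

\subsection*{Role of AI in this work}
The proofs and the text of this paper were produced by an AI system.

\section{Reduction to directional degrees over $\CC$}\label{sec:red}

We represent each point $P\in\PP^n$ by a vector with some coordinate equal to
$1$. The \emph{degree in the direction $P$} of a nonzero form $F$ is
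\[
\delta_P(F)=\deg_s F(z+sP).
\]
In linear coordinates with $P=[1:0:\dots:0]$, this is $\deg_{z_0}F$.

\begin{lemma}\label{dir}
Let $F$ be a nonzero form of degree $d$ over a field.
\begin{enumerate}
\item $F\in I^{(r)}$ if and only if $\delta_P(F)\leq d-r$ for all $P\in X$.
\item Every nonzero partial derivative $G$ of $F$, of any order, satisfies
$\delta_P(G)\leq\delta_P(F)$ for all $P$. If the characteristic is $0$ or
exceeds $d$, there is such a $G$ of each degree $0,1,\dots,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monomial of degree $d$ lies in $(z_1,\dots,z_n)^r$ exactly when its
exponent of $z_0$ is at most $d-r$.
(2) Differentiation commutes with the substitution $z\mapsto z+sP$. The last
claim follows by induction from Euler's formula
$\sum z_j\,\partial F/\partial z_j=d\cdot F$.
\end{proof}

\begin{lemma}\label{toC}
It is enough to prove Theorem~\ref{main} for $k=\CC$.
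\end{lemma}

\begin{proof}
The coordinates of the points of $X$ generate a finitely generated extension
$K$ of $\mathbb Q$, which embeds in $\CC$. By Lemma~\ref{dir}(1), the forms of a
given degree in $I^{(r)}$ are the solutions of a homogeneous linear system
defined over $K$. Its rank is the same over $k$, $K$ and $\CC$, and therefore so
are the numbers $\alpha(I^{(r)})$.
\end{proof}

\section{Minimal forms and the $L^2$ estimate}\label{sec:L2}

In this section $k=\CC$. Integrals with no stated domain are over $\CC^{n+1}$,
with Lebesgue measure. We use H\"ormander's theorem for $(0,1)$-forms and the
weight $\varphi+|z|^2$, whose complex Hessian is at least the identity.

\begin{theorem}[{H\"ormander \cite[Theorem $2.2.1'$]{Hor65}}]\label{hor}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\CC^{n+1}$, and let
$v=\sum v_j\,d\bar z_j$ be a smooth form with $\dbar v=0$. If the right side of
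\[
\int|u|^2e^{-\varphi-|z|^2}\leq\int\sum_j|v_j|^2e^{-\varphi-|z|^2}
\]
is finite, then this inequality holds for some $u\in L^2_{\mathrm{loc}}$ with
$\dbar u=v$.
\end{theorem}

Fix a real number $c>0$. For a nonzero form $F$ of degree $d$, put
\[
\|u\|_F^2=\int|u|^2\,|F|^{-2c}\,e^{-|z|^2}.
\]

\begin{definition}
A form $H$ is \emph{admissible} for $F$ if $|H|^2|F|^{-2c}$ is integrable near
the origin. A nonzero admissible form of least degree is \emph{minimal} for $F$.
\end{definition}

Minimal forms exist, since $F^{\lceil c\rceil}$ is admissible. Minimality is
preserved when the same invertible linear substitution is made in $F$ and $H$.
For a nonzero form $H$ of degree $\ell$, polar coordinates give
\[
\|H\|_F^2=\int_{|z|=1}|H|^2|F|^{-2c}\,d\sigma\cdot
\int_0^\infty\rho^{2(\ell-cd+n)+1}e^{-\rho^2}\,d\rho .
\]
The radial integral can diverge only at $0$. Hence $H$ is admissible if and only
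if $\|H\|_F<\infty$, and in that case
\begin{equation}\label{lower}
\deg H>cd-n-1.
\end{equation}

\begin{lemma}\label{key}
If $H$ is minimal for $F$, then $\|z_0H\|_F\leq\|H\|_F$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{hor} with $\varphi=2c\log|F|$ and
$v=H\,d\bar z_0=\dbar(\bar z_0H)$. We obtain an entire function $g$ such that
$u=\bar z_0H-g$ satisfies $\|u\|_F\leq\|H\|_F$. Let $\ell=\deg H$, and let
$g_{\ell-1}$ be the part of degree $\ell-1$ in the Taylor series of $g$, with
$g_{-1}=0$. Then
\[
\bar z_0H(z)-g_{\ell-1}(z)
=\frac1{2\pi}\int_0^{2\pi}e^{-i(\ell-1)\theta}\,u(e^{i\theta}z)\,d\theta .
\]
The rotations $z\mapsto e^{i\theta}z$ preserve $\|\cdot\|_F$, so this average
has norm at most $\|u\|_F$. Thus
\[
\|\bar z_0H-g_{\ell-1}\|_F\leq\|H\|_F.
\]
Since $z_0H$ is admissible, $\|\bar z_0H\|_F=\|z_0H\|_F$ is finite. Therefore
$\|g_{\ell-1}\|_F$ is finite, and the minimality of $H$ forces $g_{\ell-1}=0$.
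\end{proof}

Rescaling $z_0$ turns this inequality between norms into one between degrees.

\begin{theorem}\label{root}
If $H$ is minimal for $F$, then $\delta_P(H)\leq c\,\delta_P(F)$ for every
$P\in\PP^n_\CC$.
\end{theorem}

\begin{proof}
We may assume that $P=[1:0:\dots:0]$. Write $z=(z_0,z')$, and for $t>0$ set
\[
H_t(z)=H(z_0/\sqrt t,z'),\qquad F_t(z)=F(z_0/\sqrt t,z'),\qquad
\Phi(t)=\int\frac{|H|^2}{|F|^{2c}}\,e^{-t|z_0|^2-|z'|^2}.
\]
The form $H_t$ is minimal for $F_t$, and a change of variables gives
$t\,\Phi(t)=\|H_t\|_{F_t}^2$. In particular $\Phi$ is finite for all $t>0$, so
it may be differentiated under the integral sign. The same change of variables
gives $-t^2\Phi'(t)=\|z_0H_t\|_{F_t}^2$. By Lemma~\ref{key},
\[
\frac{d}{dt}\|H_t\|_{F_t}^2=\Phi(t)+t\,\Phi'(t)
=\frac{\|H_t\|_{F_t}^2-\|z_0H_t\|_{F_t}^2}{t}\geq0 .
\]
Hence $\|H_t\|_{F_t}$ stays bounded as $t\to0$.

Let $A(z')z_0^a$ and $B(z')z_0^b$ be the leading terms of $H$ and $F$ as
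polynomials in $z_0$. At every point where $z_0AB\neq0$,
\[
\frac{|H_t|^2}{|F_t|^{2c}}\sim t^{\,cb-a}\,\frac{|Az_0^a|^2}{|Bz_0^b|^{2c}}
\qquad(t\to0).
\]
If $a>cb$, this tends to infinity almost everywhere, and
$\|H_t\|_{F_t}\to\infty$ by Fatou's lemma. So $a\leq cb$.
\end{proof}

\begin{corollary}\label{small}
Let $F$ be a nonzero form of degree $d\geq1$, and let $e\geq0$ be an integer.
There is a nonzero form $G$ of degree $e$ such that
\[
\delta_P(G)\leq\frac{e+n}{d}\,\delta_P(F)\qquad\text{for all }P\in X.
\]
\end{corollary}

\begin{proof}
Take $c=(e+n)/d$ and let $H$ be minimal for $F$. By \eqref{lower},
$\deg H\geq e$. By Theorem~\ref{root} and Lemma~\ref{dir}(2), we can take for
$G$ a nonzero partial derivative of $H$ of degree $e$.
\end{proof}

\section{Demailly's Conjecture in characteristic $0$}\label{sec:end}

It remains to apply Corollary~\ref{small} in the last degree where $I^{(m)}$ is
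zero.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{toC} we may take $k=\CC$. Put $a=\alpha(I^{(m)})\geq1$. Let
$r\geq1$, and let $F\in I^{(r)}$ be a nonzero form of degree
$d=\alpha(I^{(r)})$. Let $G$ be given by Corollary~\ref{small} with $e=a-1$.
Since $G\notin I^{(m)}$, Lemma~\ref{dir}(1) provides a point $P\in X$ with
$\delta_P(G)\geq a-m$. The same lemma gives $\delta_P(F)\leq d-r$. Therefore
\[
a-m\leq(a+n-1)\,\frac{d-r}{d},\qquad\text{that is,}\qquad
\frac{\alpha(I^{(r)})}{r}=\frac dr\geq\frac{a+n-1}{m+n-1}.
\]
This holds for every $r$, which proves the theorem.
\end{proof}

\appendix
\section{A variant without analysis}

Nothing above depends on this appendix. It proves Corollary~\ref{small} over any
field $k$ of characteristic $0$. Together with Lemma~\ref{dir} and
Section~\ref{sec:end}, this makes an elementary proof of Theorem~\ref{main}.
Differentiating down to a Frobenius power is the idea of \cite{HS26}, and forms
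whose first partials vanish are treated by $p$-th roots in \cite{PS26}. The
saving comes from tracking $\delta_P$, reducing a single form, and letting $p$
grow instead of iterating Frobenius.

\begin{proof}[Second proof of Corollary~\ref{small}]
Put $c=(e+n)/d$ and $b_P=\lfloor c\,\delta_P(F)\rfloor$. The conditions
$\deg_sG(z+sP)\leq b_P$, for $P\in X$, form a homogeneous linear system in the
coefficients of $G\in S_e$. Its entries are integer polynomials in the
coordinates of the points. Suppose that it has only the zero solution, so that
some minor $\Delta$ of size $\dim S_e$ is nonzero.

Let $R\subset k$ be the ring generated by the coordinates of the points, the
coefficients of $F$, and the inverses of $\Delta$ and of one nonzero coefficient
of $F$. By the Nullstellensatz, $R\otimes\mathbb Q$ maps to a number field $L$.
The image of $R$ lies in $\mathcal O_L[1/M]$ for some integer $M\geq1$, so there
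is a ring homomorphism $R\to\overline{\mathbb F}_p$ for each prime $p\nmid M$.
Denote it by a bar. Then $\bar F\neq0$, we have
$\delta_{\bar P}(\bar F)\leq\delta_P(F)$, and the reduced system still has only
the zero solution.

Let $N=\lceil cp\rceil$. Starting from $\bar F^N$, keep taking first partial
derivatives as long as a nonzero one exists. All first partials of the final
form vanish, so it equals $H^p$ for a nonzero form $H$. Since
$(\partial/\partial z_j)^p=0$, fewer than $(n+1)p$ derivatives were taken. With
Lemma~\ref{dir}(2), this gives
\[
e-1\leq\frac{Nd}{p}-(n+1)<\deg H\leq\frac{Nd}{p},
\qquad
\delta_{\bar P}(H)\leq\frac Np\,\delta_P(F).
\]
As $p\to\infty$ we have $N/p\to c$. So for large $p$ we get $e\leq\deg H<p$ and
$\delta_{\bar P}(H)<b_P+1$ for all $P\in X$. By Lemma~\ref{dir}(2), some partial
derivative of $H$ of degree $e$ is a nonzero solution of the reduced system, a
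contradiction.
\end{proof}

\end{document}
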